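\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of Phaseless Compressed Sensing\\ via the Linear Program SparsePhaseMax}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hand and Voroninski proved that the linear program SparsePhaseMax recovers a $k$-sparse vector in $\R^n$ from $O(k\log\frac nk)$ Gaussian magnitude measurements, given an anchor vector correlated with it. Their argument rests on a theorem about random hyperplane tessellations. We give a short, self-contained proof that needs no such theorem. We bound the increase of the objective by a convex function, control that function on a finite set by Chernoff's bound, and reach every feasible direction by Maurey's random rounding and Jensen's inequality. The proof also lowers the dependence of the sample size on the correlation $\alpha$ from $\alpha^{-7}$ to $\alpha^{-4}$.
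\end{abstract}

\section{Introduction}

A sparse vector can be found by linear programming from far fewer random linear measurements than it has coordinates. Phaseless compressed sensing asks how much of this survives when the signs of the measurements are lost. Hand and Voroninski \cite{HV} showed that the usual order of sample size still suffices if a rough guess of the signal is available. Their method adds an $\ell_1$ penalty to the PhaseMax program of \cite{BRphase,GS}. The purpose of this note is to prove their theorem from first principles.

The setting is the following. A nonzero vector $x_0\in\R^n$ has at most $k$ nonzero entries, where $1\le k\le n$. We draw independent vectors $a_1,\dots,a_m\sim\mathcal N(0,I_n)$ and observe the numbers $|\langle a_i,x_0\rangle|$. Given a unit vector $\phi$, called the anchor, and a parameter $\lambda>0$, SparsePhaseMax is the program
\begin{equation}\label{eq:lp}
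\begin{array}{ll}
\displaystyle\max_{x\in\R^n} & f(x):=\langle\phi,x\rangle-\lambda\|x\|_1\\[.5em]
\text{s.t.} & |\langle a_i,x\rangle|\le|\langle a_i,x_0\rangle|,\qquad i=1,\dots,m.
\end{array}
\end{equation}
We write $\alpha=\langle\phi,x_0\rangle/\|x_0\|_2$ for the correlation of the anchor with the signal. We prove the following.

\begin{theorem}\label{thm:main}
There are universal constants $C\ge1$ and $c>0$ with the following property. Fix $x_0$ as above and $0<\gamma\le1$, and let $m\ge C\gamma^{-4}k\log\frac{en}{k}$. Then, with probability at least $1-2e^{-c\gamma m}$, the vector $x_0$ is the unique maximizer of \eqref{eq:lp} for every unit vector $\phi$ and every $\lambda$ such that
\begin{equation}\label{eq:range}
\alpha\ge\gamma\qquad\text{and}\qquad \frac{\alpha}{2\sqrt k}<\lambda<\frac{3\alpha}{4\sqrt k}.
\end{equation}
\end{theorem}

The case $\gamma=\alpha$ contains the main theorem of \cite{HV}.

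\begin{corollary}[Theorem 1 of \cite{HV}]\label{cor:HV}
There are universal constants $C_1,c>0$ with the following property. Suppose that $\alpha>0$, that $\frac{\alpha}{2\sqrt k}<\lambda<\frac{3\alpha}{4\sqrt k}$, that $k<\alpha^2n/49$, and that $m>C_1\alpha^{-7}k\log\frac nk$. Then $x_0$ is the unique maximizer of \eqref{eq:lp} with probability at least $1-2\exp(-c\,\alpha^{-2/5}m^{4/5}k^{1/5})$.
\end{corollary}

Since one event serves all anchors in Theorem~\ref{thm:main}, the anchor may be computed from the measurements themselves.

\section{Comparison to prior work}

The proof in \cite{HV} first shows that a feasible direction $h$ which does not decrease the objective is approximately sparse. It then invokes the tessellation theorem of Plan and Vershynin \cite[Theorem 2.1]{PV} to place $h/\|h\|_2$ near $-x_0/\|x_0\|_2$, and returns to the objective to reach a contradiction. Most of the work lies in the quoted theorem. Its proof needs an entropy estimate for approximately sparse unit vectors, a splitting of each such vector into a net point and a tail, a separation estimate for pairs of net points, and a uniform bound on the measurements of all tails. Later tessellation bounds, such as those of Oymak and Recht \cite{OR}, are sharper and can be substituted, but the difficulty then lies in those results.

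We keep two things from this line of work. One is the observation in \cite{HV} that feasibility imposes sign constraints on $h$. The other is the device, used in \cite{PV}, of counting the measurements that violate a sign constraint by a margin. The remaining steps are no longer needed. We do not show that $h$ is approximately sparse or estimate its angle with $x_0$. The entropy estimate becomes a count of multisets, and the uniform bound on tails becomes a bound on the $n$ column norms of the measurement matrix. As in the statement of \cite[Theorem 1]{HV}, the signal is fixed before the measurements are drawn. The argument of \cite{HV} would also treat all signals at once, because the tessellation theorem does; that is not part of their theorem, and we do not claim it.

There are other analyses of anchored programs. Bahmani and Romberg \cite{BR} treat general convex equations and regularizers by the small-ball method and Rademacher complexities. They also remove the dependence on the anchor by bounding the objective from above, as we do. The exponent in their failure probability is of order $p^2m$, where $p$ is a small-ball probability. Here $p$ is of order $\alpha$, and we obtain Corollary~\ref{cor:HV} from the exponent $pm$. Salehi, Abbasi and Hassibi \cite{SAH} find the asymptotic recovery threshold of regularized PhaseMax by the convex Gaussian min-max theorem. The elementary proof in \cite{HVelem} concerns PhaseMax without sparsity and with an accurate anchor.

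The rounding we use is Maurey's empirical method \cite{Pisier}. The closest precedents for our use of it are the transfer principles of Oliveira \cite{Oliveira} and of Lecu\'e and Mendelson \cite{LM}. They extend a lower bound on a quadratic form from sparse vectors to all vectors, at a cost that involves only column norms. Lemma~\ref{lem:round} below is a one-sided version of their argument, with a convex function in place of the quadratic lower bound. Chinot, Kuchelmeister, L\"offler and van de Geer \cite{CKLV} have used Maurey's method to prove tessellation bounds in 1-bit compressed sensing. Our contribution is the convex function \eqref{eq:rho}, which bounds the objective from above and the measurements from below, so that the transfer applies to SparsePhaseMax directly.

\section{Proof}

The only estimate we quote is Chernoff's bound \cite[Theorem 4.5]{MU}: a binomial random variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$. Inequalities between vectors, and the positive part $y_+$ of a vector $y$, are understood entrywise. For an integer $L\ge1$, let
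\[
T_L=\Bigl\{\tfrac1L(z_1+\dots+z_L)\;:\;z_1,\dots,z_L\in\{\pm e_1,\dots,\pm e_n\}\Bigr\},
\]
where $e_1,\dots,e_n$ is the standard basis. The following deterministic lemma reduces our task to this finite set.

\begin{lemma}\label{lem:round}
Let $B$ be an $m\times n$ matrix whose columns have Euclidean norm at most $M$, and let $r:\R^n\to\R$ be convex and positively homogeneous. If $r(u)\le\|(Bu)_+\|_2$ for all $u\in T_L$, then
\[
r(h)\le\frac{M}{\sqrt L}\,\|h\|_1\qquad\text{whenever } Bh\le0.
\]
\end{lemma}

\begin{proof}
By homogeneity, assume $\|h\|_1=1$. Let $Z_1,\dots,Z_L$ be independent random vectors, each equal to $\sgn(h_j)e_j$ with probability $|h_j|$, and let $U$ be their average. Then $U\in T_L$ and $\E U=h$. By independence,
\[
\E\|BU-Bh\|_2^2=\frac{\E\|BZ_1\|_2^2-\|Bh\|_2^2}{L}\le\frac{M^2}{L}.
\]
Since $Bh\le0$, we have $(BU)_+\le(BU-Bh)_+$. Jensen's inequality now gives
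\[
r(h)\le\E\,r(U)\le\E\|(BU)_+\|_2\le\E\|BU-Bh\|_2\le\frac{M}{\sqrt L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Rescale so that $\|x_0\|_2=1$. Let $B$ have rows $b_i=\pm a_i$, with signs chosen so that $\langle b_i,x_0\rangle=|\langle a_i,x_0\rangle|$. If $x_0+h$ is feasible, then $\langle b_i,x_0+h\rangle\le\langle b_i,x_0\rangle$ for all $i$, that is, $Bh\le0$. Write each $h\in\R^n$ as $h=tx_0+h_\perp$ with $t=\langle x_0,h\rangle$, and define
\begin{equation}\label{eq:rho}
\rho(h)=2\|h_\perp\|_2+\max\{2t,\ \gamma t/8\}.
\end{equation}
The function $\rho$ is convex and positively homogeneous, and does not depend on $\phi$ or $\lambda$.

\medskip
\noindent\emph{Step 1: $\rho$ bounds the objective from above.}
Let $\phi,\lambda$ satisfy \eqref{eq:range}, and let $\Omega$ be the support of $x_0$. By the triangle inequality,
\[
\|x_0\|_1-\|x_0+h\|_1\le\|h_\Omega\|_1-\|h_{\Omega^c}\|_1\le\tfrac76\|h_\Omega\|_1-\tfrac16\|h\|_1.
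\]
By Cauchy--Schwarz, $\langle\phi,h\rangle\le\alpha t+\|h_\perp\|_2$ and $\lambda\|h_\Omega\|_1\le\lambda\sqrt k\,\|h\|_2\le\frac34\alpha(|t|+\|h_\perp\|_2)$. Hence
\begin{equation}\label{eq:gain}
f(x_0+h)-f(x_0)\le 2\|h_\perp\|_2+\alpha t+\tfrac78\alpha|t|-\tfrac\lambda6\|h\|_1\le\rho(h)-\tfrac\lambda6\|h\|_1,
\end{equation}
where we used $\gamma\le\alpha\le1$.

\medskip
\noindent\emph{Step 2: $\rho$ bounds the measurements of a fixed vector from below.}
Fix $u=tx_0+u_\perp$. The variable $\langle a_i,u_\perp\rangle$ is a centered Gaussian independent of $\langle a_i,x_0\rangle$. So $\langle b_i,u\rangle$ has the law of $\|u_\perp\|_2\,g+t|\xi|$, where $g,\xi$ are independent standard Gaussians. This quantity is at least $\rho(u)$ on the event
\[
\{g\ge2,\ |\xi|\ge2\}\quad\text{if } t\ge0,\qquad\qquad
\{g\ge2,\ |\xi|\le\gamma/8\}\quad\text{if } t<0.
\]
Since $\PP(g\ge2)>0.0227$ and $\PP(|\xi|\le\gamma/8)>0.09\gamma$, each of these events has probability at least $p:=\gamma/1000$. By Chernoff's bound, except with probability $e^{-pm/8}$, at least $pm/2$ indices $i$ satisfy $\langle b_i,u\rangle\ge\rho(u)$. In that case
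\begin{equation}\label{eq:fixed}
\sqrt{pm/2}\;\rho(u)\le\|(Bu)_+\|_2,
\end{equation}
the inequality being trivial when $\rho(u)\le0$.

\medskip
\noindent\emph{Step 3: union bound and rounding.}
Take $L=\lceil1152\,k/(p\gamma^2)\rceil$, so that $k\le L\le2\cdot10^6\,k/\gamma^3$. Counting multisets of size $L$ from $2n$ elements gives
\[
n\le|T_L|\le\binom{2n+L-1}{L}\le\Bigl(\frac{e(2n+L)}{L}\Bigr)^L\le\Bigl(\frac{3en}{k}\Bigr)^L\le\Bigl(\frac{en}{k}\Bigr)^{3L}.
\]
Each $\|Be_j\|_2^2$ is a sum of squares of $m$ independent standard Gaussians. As $\E e^{g^2/4}=\sqrt2$, Markov's inequality shows that it exceeds $4m$ with probability at most $(\sqrt2/e)^m\le e^{-pm/8}$. Thus, except with probability
\[
(|T_L|+n)\,e^{-pm/8}\le2\exp\Bigl(3L\log\frac{en}{k}-\frac{pm}{8}\Bigr)\le2e^{-pm/16},
\]
all columns of $B$ have norm at most $2\sqrt m$ and \eqref{eq:fixed} holds for all $u\in T_L$. The last inequality uses $m\ge48p^{-1}L\log\frac{en}{k}$, which is our hypothesis on $m$ with $C=10^{11}$. We take $c=1/16000$.

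On this event, apply Lemma~\ref{lem:round} with $r=\sqrt{pm/2}\,\rho$ and $M=2\sqrt m$. For every $h\ne0$ with $x_0+h$ feasible, and all $\phi,\lambda$ satisfying \eqref{eq:range}, we get
\[
\rho(h)\le\sqrt{\frac{8}{pL}}\;\|h\|_1\le\frac{\gamma}{12\sqrt k}\,\|h\|_1<\frac\lambda6\,\|h\|_1.
\]
By \eqref{eq:gain}, $f(x_0+h)<f(x_0)$. Since $x_0$ is feasible, it is the unique maximizer.
\end{proof}

To deduce Corollary~\ref{cor:HV}, take $\gamma=\alpha$ and $C_1=2C$. Since $n/k>49$, we have $\log\frac{en}{k}\le2\log\frac nk$, so Theorem~\ref{thm:main} applies. The hypothesis on $m$ also gives $k\le\alpha^7m$. Hence $\alpha^{-2/5}m^{4/5}k^{1/5}\le\alpha m$, and the failure probability $2e^{-c\alpha m}$ is at most the one claimed.

\begin{thebibliography}{99}

\bibitem{BRphase} S.~Bahmani and J.~Romberg. Phase retrieval meets statistical learning theory: a flexible convex relaxation. In \emph{AISTATS}, 2017.

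\bibitem{BR} S.~Bahmani and J.~Romberg. Solving equations of random convex functions via anchored regression. arXiv:1702.05327, 2017.

\bibitem{CKLV} G.~Chinot, F.~Kuchelmeister, M.~L\"offler and S.~van de Geer. AdaBoost and robust one-bit compressed sensing. arXiv:2105.02083, 2021.

\bibitem{GS} T.~Goldstein and C.~Studer. PhaseMax: convex phase retrieval via basis pursuit. arXiv:1610.07531, 2016.

\bibitem{HV} P.~Hand and V.~Voroninski. Compressed sensing from phaseless Gaussian measurements via linear programming in the natural parameter space. arXiv:1611.05985, 2016.

\bibitem{HVelem} P.~Hand and V.~Voroninski. An elementary proof of convex phase retrieval in the natural parameter space via the linear program PhaseMax. arXiv:1611.03935, 2016.

\bibitem{LM} G.~Lecu\'e and S.~Mendelson. Sparse recovery under weak moment assumptions. arXiv:1401.2188, 2014.

\bibitem{MU} M.~Mitzenmacher and E.~Upfal. \emph{Probability and Computing}. Cambridge University Press, 2005.

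\bibitem{Oliveira} R.~I.~Oliveira. The lower tail of random quadratic forms, with applications to ordinary least squares and restricted eigenvalue properties. arXiv:1312.2903, 2013.

\bibitem{OR} S.~Oymak and B.~Recht. Near-optimal bounds for binary embeddings of arbitrary sets. arXiv:1512.04433, 2015.

\bibitem{Pisier} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle} 1980--1981, expos\'e 5, \'Ecole Polytechnique.

\bibitem{PV} Y.~Plan and R.~Vershynin. One-bit compressed sensing by linear programming. \emph{Comm. Pure Appl. Math.}, 66(8):1275--1297, 2013.

\bibitem{SAH} F.~Salehi, E.~Abbasi and B.~Hassibi. Learning without the phase: regularized PhaseMax achieves optimal sample complexity. In \emph{Advances in Neural Information Processing Systems 31}, 2018.

\end{thebibliography}

\end{document}
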